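\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[A short proof of Schr\"odinger heat kernel estimates]
{A short proof of heat kernel estimates for Schr\"odinger operators with nonnegative locally bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraniewicz and Kaleta obtained global upper and lower bounds for the heat kernel of $H=-\Delta+V$ on $\R^d$, valid for every nonnegative locally bounded $V$. We derive both bounds by elementary means from one identity, the Chapman--Kolmogorov equation with three time steps. The proof needs no Bessel functions, no intrinsic ultracontractivity and no sharp estimates of Dirichlet heat kernels. It gives slightly better numerical rates, and it shows that one of the two spatial factors in the large-time lower bound can be deleted.

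\medskip
\noindent
2020 {\it MS Classification}: 47D08, 60J65, 35K08.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$, let $V:\R^d\to[0,\infty)$ be a locally bounded Borel function, and let $H=-\Delta+V$ be the associated self-adjoint operator in $L^2(\R^d)$. For $t>0$ the operator $e^{-tH}$ has a continuous symmetric kernel $u_t(x,y)$, and
\[
0\leq u_t(x,y)\leq g_t(x,y):=(4\pi t)^{-d/2}\exp\left(-\frac{|x-y|^2}{4t}\right);
\]
see Simon \cite{Simon}. We are concerned with how far the potential pushes $u_t$ below $g_t$.

For potentials that grow fast at infinity, the large-time answer comes from the intrinsic ultracontractivity theory of Davies and Simon \cite{DS}. Sikora \cite{Sikora} treated potentials of polynomial growth on the diagonal, and Zhang \cite{Zhang} treated decaying ones. Global two-sided bounds which also cover slow growth were found independently by Chen and Wang \cite{CW} and by Baraniewicz and Kaleta \cite{BK}. The first of these papers concerns potentials comparable to an increasing radial profile. The second allows every $V$ as above, and its numerical rates and multiplicative constants do not depend on $V$. Baraniewicz \cite{B} later refined the method of \cite{BK} to study ground states.

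These proofs rely on detailed information about Brownian motion in a ball. Chen and Wang use the joint law of the exit time and the exit position. The upper bound in \cite{BK} uses Wendel's formula \cite{Wendel} for the Laplace transform of the exit time, the asymptotics of Bessel functions, and intrinsic ultracontractivity of the ball. The lower bounds in \cite{BK,B} rest on the sharp estimate of the Dirichlet heat kernel of a ball due to Ma{\l}ecki and Serafin \cite{MS}.

Our aim is to prove both main theorems of \cite{BK} without these tools. Apart from the Feynman--Kac formula and the spectral theorem, we use an exponential martingale and the fact that a Brownian bridge stays small with positive probability.

Section \ref{sec:results} contains the statements and an outline of the argument, and Section \ref{sec:prelim} lists the standard facts we need. The upper bound is proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}. Section \ref{sec:appl} gives an application and relates the individual steps to earlier work.

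\subsection*{Notation}
We write $B_R(x)$ for the open ball with centre $x$ and radius $R$, and $B_R=B_R(0)$. The symbols $\wedge$ and $\vee$ stand for minimum and maximum, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R^d)$.

\section{Presentation of results}\label{sec:results}

Let $\lambda_0\geq0$ be the bottom of the spectrum of $H$, and let $\mu_0>0$ be the smallest Dirichlet eigenvalue of $-\Delta$ in $B_1$. Both estimates are expressed through the function
\[
L(t,R,v):=vt\wedge 2R\sqrt v,\qquad t>0,\quad R,v\geq0.
\]
For the upper bound put, as in \cite{BK},
\[
V_*(x):=\inf_{|z-x|\leq|x|/2}V(z),\qquad \gamma_1:=\frac{\lambda_0}{2},
\]
\[
H(t,x):=\exp\left(-\frac{\sqrt2}{32}\,L\Big(t,|x|,V_*(x)+\frac{\mu_0}{4|x|^2}\Big)\right)\quad(x\neq0),
\qquad H(t,0):=e^{-\sqrt{2\mu_0}/32}.
\]

\begin{theorem}[{\cite[Theorem 2.1]{BK}}]\label{th:upper}
There is $c_1=c_1(d)$ such that, for all $0\leq V\in L^\infty_{\loc}(\R^d)$, $x,y\in\R^d$ and $t>0$,
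\[
u_t(x,y)\leq c_1H(t,x)H(t,y)\left(g_{2t}(x,y)\wedge e^{-\gamma_1t}g_t(0,0)\right).
\]
\end{theorem}

For the lower bound put $\rho_x:=|x|\vee1$ and, for $\rho\geq1$,
\[
V^*(\rho):=\sup_{|z|\leq2\rho}V(z),\qquad
A_\rho:=V^*(\rho)+\frac{\mu_0}{4\rho^2},\qquad
t_\rho:=\frac{\rho}{2\sqrt{A_\rho}},
\]
\[
K(t,\rho):=\exp\left(-\frac94L(t,\rho,A_\rho)\right),\qquad
\gamma_2:=d+V^*(1)+\frac{\mu_0}{4}.
\]

\begin{theorem}[{\cite[Theorem 2.2]{BK}}]\label{th:lower}
There is $c_2=c_2(d)>0$ such that the following holds for all $0\leq V\in L^\infty_{\loc}(\R^d)$, $x,y\in\R^d$ and $t>0$, with $\rho:=\rho_x\vee\rho_y$.
\begin{itemize}
\item[(1)] If $t\geq4t_\rho$, then $u_t(x,y)\geq c_2\,e^{-\gamma_2t}g_t(0,0)K(t,\rho_x)K(t,\rho_y)$.
\item[(2)] If $t\leq4t_\rho$, then $u_t(x,y)\geq c_2\,K(t,\rho)\,g_t(x,y)$.
\end{itemize}
\end{theorem}

\subsection*{Rates and constants}
The proofs give a little more than is stated. In Theorem \ref{th:upper} the rate $\sqrt2/32$ can be raised to $1/16$. In Theorem \ref{th:lower}(1) the product $K(t,\rho_x)K(t,\rho_y)$ can be replaced by the single factor $K(t,\rho)$, and the rate $9/4$ can be lowered to $2$. One may take
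\[
c_1=2^{d+2}\sigma^{-2}e^{\sqrt{\mu_0}/8},\qquad c_2=p\wedge p^2\kappa^2,
\]
with the dimensional constants $\sigma,p,\kappa$ of \eqref{eq:const}. The values given in \cite{BK} are different, since they are expressed through the constants of the results we avoid. The variant of the upper bound with $g_{at}$, for any $a>1$, is recovered in Theorem \ref{th:a}.

\subsection*{Outline of the proofs}
We cut the time interval into two end pieces of length $s$ and a middle piece.

For the upper bound, the kernel of the middle piece is replaced by its supremum, and each end piece is then integrated to its total mass. This produces the factors in $x$ and $y$ and the decay in time in one step. The Gaussian factor need not be tracked, because a geometric mean with $u_t\leq g_t$ restores it at the end.

For the lower bound, the path runs from $x$ to $B_1$, waits near the origin, and runs to $y$. Two observations make this short. First, $t_\rho$ is at most a constant times $\rho^2$, so during each run the path stays in $B_{2\rho}$ with probability bounded below. Second, both runs can be estimated with the same, larger, radius. Each then costs $e^{-2\rho\sqrt{A_\rho}}$, and the two together cost less than the one factor $K(t,\rho)=e^{-(9/2)\rho\sqrt{A_\rho}}$.

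\section{Preliminaries}\label{sec:prelim}

Let $X$ be Brownian motion with generator $\Delta$, started at $x$ under $\pr_x$. Under $\pr_0$ the process $\beta_r:=X_r-rX_1$, $0\leq r\leq1$, is a Brownian bridge. The Feynman--Kac formula reads
\begin{equation}\label{eq:FK}
\int_{\R^d}u_t(x,z)f(z)\,dz=\ex_x\left[e^{-\int_0^tV(X_s)\,ds}f(X_t)\right]
\end{equation}
for Borel $f\geq0$. In its bridge form it says that, for all $x,y\in\R^d$ and $t>0$,
\begin{equation}\label{eq:bridge}
u_t(x,y)=g_t(x,y)\,\ex_0\exp\left(-t\int_0^1V\big((1-r)x+ry+\sqrt t\,\beta_r\big)\,dr\right);
\end{equation}
see \cite{BLM,Simon-book}. Symmetry and the Chapman--Kolmogorov equation give the identity on which both proofs are based:
\begin{equation}\label{eq:three}
u_t(x,y)=\big\langle u_s(x,\cdot),\,e^{-(t-2s)H}u_s(y,\cdot)\big\rangle,\qquad 0<2s\leq t.
\end{equation}

Brownian motion killed on leaving $B_2$ has the semigroup $e^{t\Delta_{B_2}}$, where $\Delta_{B_2}$ is the Dirichlet Laplacian; see \cite{CZ}. The operator $-\Delta_{B_2}$ has an orthonormal basis of eigenfunctions. By scaling, its smallest eigenvalue is $\mu_0/4$. We denote by $\phi>0$ the corresponding normalized eigenfunction.

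Finally, let $\nu$ be the uniform probability measure on the unit sphere of $\R^d$, and set
\begin{equation}\label{eq:const}
\sigma:=\nu\{\theta:\theta_1\geq\tfrac12\},\qquad
p:=\pr_0\Big(\max_{0\leq r\leq1}|\beta_r|\leq\tfrac12\mu_0^{1/4}\Big),\qquad
\kappa:=\int_{B_1}\phi(z)\,dz.
\end{equation}
These numbers are positive and depend on $d$ only. For $p$, note that $\max|\beta|\leq2\max_{[0,1]}|X|$, and that with positive probability $X$ stays until time $1$ in any given ball around its starting point.

\section{The proof of the upper bound}\label{sec:upper}

The two lemmas of this section prove Theorem \ref{th:upper} directly. They also yield the following variant, which is \cite[Theorem 4.1]{BK} with a different multiplicative constant. It is not needed for Theorem \ref{th:upper}, and we prove it last.

\begin{theorem}\label{th:a}
Let $a>1$ and $b:=a/(a-1)$. Put $h(t,0):=1$ and
\[
h(t,x):=\exp\left(-\left(\frac{t}{2a}\Big(V_*(x)+\frac{4\mu_0}{b|x|^2}\Big)\wedge\frac{|x|\sqrt{V_*(x)}}{4\sqrt b}\right)\right),\qquad x\neq0.
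\]
There is $c=c(a,d)$ such that, for all $0\leq V\in L^\infty_{\loc}(\R^d)$, $x,y\in\R^d$ and $t>0$,
\[
u_t(x,y)\leq c\,h(t,x)h(t,y)\,g_{at}(x,y),\qquad
u_t(x,y)\leq c\,\sqrt{h(t,x)h(t,y)}\;e^{-\lambda_0t/2}g_t(0,0).
\]
\end{theorem}

Write $m_t(x):=\int_{\R^d}u_t(x,z)\,dz$ and $C:=2/\sigma$.

\begin{lemma}\label{lem:mass}
For $x\in\R^d$ and $t>0$,
\[
m_t(x)\leq C\exp\left(-\Big(V_*(x)\,t\wedge\tfrac14|x|\sqrt{V_*(x)}\Big)\right).
\]
\end{lemma}

\begin{proof}
As $m_t\leq1$, we may assume $x\neq0$. Let $v=V_*(x)$, and let $\tau$ be the exit time of $X$ from $B_{|x|/2}$. Under $\pr_0$ we have $V(x+X_s)\geq v$ for $s\leq\tau$, so \eqref{eq:FK} gives
\[
m_t(x)\leq\ex_0e^{-v(t\wedge\tau)}\leq e^{-vt}+\ex_0\left[e^{-v\tau};\tau\leq t\right].
\]
For a unit vector $\theta$, stop the martingale $\exp(\sqrt v\,\theta\cdot X_s-vs)$ at $t\wedge\tau$. This gives
\[
\ex_0\left[e^{\sqrt v\,\theta\cdot X_\tau}e^{-v\tau};\tau\leq t\right]\leq1.
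\]
Now integrate with respect to $\nu(d\theta)$. Since $|X_\tau|=|x|/2$, we have $\theta\cdot X_\tau\geq|x|/4$ on a set of $\theta$ of measure $\sigma$. Hence $\ex_0[e^{-v\tau};\tau\leq t]\leq\sigma^{-1}e^{-|x|\sqrt v/4}$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:factor}
If $t=2s+q+T$ with $s,q>0$ and $T\geq0$, then for all $x,y\in\R^d$,
\[
u_t(x,y)\leq e^{-\lambda_0T}g_q(0,0)\,m_s(x)\,m_s(y).
\]
\end{lemma}

\begin{proof}
The operator $e^{-TH}$ has norm $e^{-\lambda_0T}$ on $L^2$. So \eqref{eq:three} and $u_{q/2}\leq g_{q/2}$ give, for all $z,w$,
\[
u_{q+T}(z,w)=\big\langle u_{q/2}(z,\cdot),e^{-TH}u_{q/2}(w,\cdot)\big\rangle
\leq e^{-\lambda_0T}\|g_{q/2}(0,\cdot)\|_2^2=e^{-\lambda_0T}g_q(0,0).
\]
Insert this in $u_t(x,y)=\iint u_s(x,z)\,u_{q+T}(z,w)\,u_s(y,w)\,dz\,dw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $\ell(x):=L(t,|x|,V_*(x))$. Lemma \ref{lem:mass} says that $m_{t/8}(x)\leq Ce^{-\ell(x)/8}$. By Lemma \ref{lem:factor} with $s=t/8$, $q=t/4$ and $T=t/2$,
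\begin{equation}\label{eq:up1}
u_t(x,y)\leq2^dC^2e^{-(\ell(x)+\ell(y))/8}\,e^{-\gamma_1t}g_t(0,0).
\end{equation}
Multiply this by the inequality $u_t(x,y)\leq g_t(x,y)$ and take square roots. As $\gamma_1\geq0$ and $g_t(0,0)g_t(x,y)=2^dg_{2t}(x,y)^2$, we obtain
\begin{equation}\label{eq:up2}
u_t(x,y)\leq2^dC\,e^{-(\ell(x)+\ell(y))/16}\,g_{2t}(x,y).
\end{equation}

It remains to compare $\ell$ with $H(t,\cdot)$. The function $v\mapsto L(t,|x|,v)$ is concave and vanishes at $0$, so it is subadditive. For $x\neq0$ this gives
\[
L\Big(t,|x|,V_*(x)+\frac{\mu_0}{4|x|^2}\Big)\leq\ell(x)+\sqrt{\mu_0}.
\]
Therefore
\[
e^{-\ell(x)/16}\leq e^{\sqrt{\mu_0}/16}H(t,x)^{\sqrt2}\leq e^{\sqrt{\mu_0}/16}H(t,x),
\]
and this also holds for $x=0$, where $\ell(0)=0$. The theorem now follows from \eqref{eq:up1} and \eqref{eq:up2}, with $c_1=2^dC^2e^{\sqrt{\mu_0}/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:a}]
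Let
\[
f(x):=\frac{tV_*(x)}{2a}\wedge\frac{|x|\sqrt{V_*(x)}}{4\sqrt b}.
\]
Subadditivity, used as above, gives $e^{-f(x)}\leq e^{\sqrt{\mu_0}/(2b)}h(t,x)$. So it suffices to prove both bounds with $e^{-f}$ in place of $h$.

Let $\widetilde u_t$ be the kernel for the potential $bV$. Jensen's inequality in \eqref{eq:bridge} gives $(u_t/g_t)^b\leq\widetilde u_t/g_t$, that is, $u_t\leq g_t^{1/a}\,\widetilde u_t^{\,1/b}$. The two lemmas, applied to $bV$ with $s=t/(2a)$, $q=t/b$ and $T=0$, give
\[
\widetilde u_t(x,y)\leq C^2b^{d/2}g_t(0,0)\,e^{-b(f(x)+f(y))}.
\]
Since $g_t(x,y)^{1/a}g_t(0,0)^{1/b}=a^{d/2}g_{at}(x,y)$, the first bound follows.

For the second, apply the lemmas to $V$ with $s=t/(4a)$, $q=t/(2b)$ and $T=t/2$, and note that $m_s(x)\leq Ce^{-f(x)/2}$.
\end{proof}

\section{The proof of the lower bound}\label{sec:lower}

The first lemma handles the two runs and the second handles the waiting period.

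\begin{lemma}\label{lem:run}
If $\rho\geq1$, $|x|,|y|\leq\rho$ and $0<t\leq4t_\rho$, then
\[
u_t(x,y)\geq p\,e^{-A_\rho t}g_t(x,y).
\]
\end{lemma}

\begin{proof}
From $A_\rho\geq\mu_0/(4\rho^2)$ we get $t\leq4t_\rho\leq4\rho^2/\sqrt{\mu_0}$. Thus $\sqrt t\max|\beta|\leq\rho$ on the event that defines $p$ in \eqref{eq:const}. The segment from $x$ to $y$ lies in $\overline B_\rho$, so on this event the path in \eqref{eq:bridge} stays in $\overline B_{2\rho}$, where $V\leq A_\rho$.
\end{proof}

\begin{lemma}\label{lem:wait}
For $T\geq0$,
\[
\big\langle\one_{B_1},e^{-TH}\one_{B_1}\big\rangle\geq\kappa^2e^{-(V^*(1)+\mu_0/4)T}.
\]
\end{lemma}

\begin{proof}
Keep in \eqref{eq:FK} only the paths that stay in $B_2$ until time $T$. This bounds the left-hand side below by $e^{-V^*(1)T}\langle\one_{B_1},e^{T\Delta_{B_2}}\one_{B_1}\rangle$. In the eigenfunction expansion of the last inner product all terms are nonnegative, and the term of $\phi$ equals $\kappa^2e^{-\mu_0T/4}$.
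\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Write $A=A_\rho$. The minimum $L(t,\rho,A)$ equals $At$ when $t\leq4t_\rho$, and $2\rho\sqrt A$ when $t\geq4t_\rho$. Hence Lemma \ref{lem:run} gives Part (2), with the constant $p$ and with rate $1$ in place of $9/4$.

Let $t\geq4t_\rho$ and put $s:=2t_\rho=\rho/\sqrt A$. Then $2s\leq t$ and $As=\rho^2/s=\rho\sqrt A$. For $z\in B_1$ we have $|z|\leq\rho$ and $|x-z|\leq2\rho$, so by Lemma \ref{lem:run}
\[
u_s(x,z)\geq p\,(4\pi s)^{-d/2}e^{-As-\rho^2/s}\geq p\,(2\pi t)^{-d/2}e^{-2\rho\sqrt A}=:\delta.
\]
Thus $u_s(x,\cdot)\geq\delta\one_{B_1}$, and in the same way $u_s(y,\cdot)\geq\delta\one_{B_1}$. The semigroup preserves positivity, so \eqref{eq:three} and Lemma \ref{lem:wait} yield
\[
u_t(x,y)\geq\delta^2\big\langle\one_{B_1},e^{-(t-2s)H}\one_{B_1}\big\rangle
\geq p^2\kappa^2(2\pi t)^{-d}e^{-(V^*(1)+\mu_0/4)t}e^{-4\rho\sqrt A}.
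\]
Since $\pi t\leq e^{2t}$, we have $(2\pi t)^{-d}=(\pi t)^{-d/2}g_t(0,0)\geq e^{-dt}g_t(0,0)$. Consequently
\begin{equation}\label{eq:low}
u_t(x,y)\geq p^2\kappa^2\,e^{-\gamma_2t}g_t(0,0)\,e^{-2L(t,\rho,A)}.
\end{equation}
Finally $e^{-2L(t,\rho,A)}\geq K(t,\rho)\geq K(t,\rho_x)K(t,\rho_y)$, because one of the last two factors is $K(t,\rho)$ and the other is at most $1$. This proves Part (1).
\end{proof}

\section{Applications, previous results and discussion}\label{sec:appl}

\subsection{Two-sided bounds}
Following \cite{BK}, suppose that for some $M\geq1$
\begin{equation}\label{eq:doubling}
V^*(|x|)\leq MV_*(x),\qquad|x|\geq1.
\end{equation}
For instance, $V(x)=k|x|^\alpha$ with $k,\alpha>0$ satisfies this with $M=4^\alpha$. The two-sided estimates of \cite{BK} can then be written in terms of the point farther from the origin alone. For polynomial potentials, large-time estimates of this shape appear in \cite{CW}.

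\begin{corollary}
Assume \eqref{eq:doubling}. Let $\rho=|x|\vee|y|\geq1$ and $\Lambda:=L(t,\rho,A_\rho)$.
\begin{itemize}
\item[(1)] If $t\geq4t_\rho$, then
$c_2e^{-\gamma_2t-2\Lambda}g_t(0,0)\leq u_t(x,y)\leq c_1e^{-\gamma_1t-\Lambda/(16M)}g_t(0,0)$.
\item[(2)] If $t\leq4t_\rho$, then
$c_2e^{-\Lambda}g_t(x,y)\leq u_t(x,y)\leq c_1e^{-\Lambda/(16M)}g_{2t}(x,y)$.
\end{itemize}
\end{corollary}

\begin{proof}
The lower bounds are \eqref{eq:low} and Lemma \ref{lem:run}. For the upper bounds let $|x|=\rho$, by symmetry. Then $V_*(x)+\mu_0/(4\rho^2)\geq A_\rho/M$ and $L(t,\rho,A_\rho/M)\geq\Lambda/M$. Now use Theorem \ref{th:upper} with the rate $1/16$ obtained in its proof, and bound the factor in $y$ by $1$.
\end{proof}

\subsection{Relation to earlier arguments}
Theorems \ref{th:upper}, \ref{th:lower} and \ref{th:a} are due to Baraniewicz and Kaleta, and each device used above has precedents. The contribution of this note is to combine the devices so that the fine estimates for a ball are no longer needed.

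\begin{remark}[Upper bound]
Splitting the Feynman--Kac expectation according to whether the path leaves a ball goes back at least to Carmona \cite{Carmona}. The ball $B_{|x|/2}(x)$ is used in both \cite{BK} and \cite{CW}. The idea of bounding the Laplace transform of its exit time at $V_*(x)$ is taken from \cite{BK}; we replace Wendel's exact formula by the classical martingale inequality. Chen and Wang \cite{CW} also estimate $m_t$, and they use the one-sided bound $u_t(x,y)\leq ct^{-d/2}m_{t/2}(x)$ near the diagonal.

Two-sided factorizations through survival probabilities, as in Lemma \ref{lem:factor}, are familiar for Dirichlet heat kernels; see Bogdan, Grzywny and Ryznar \cite{BGR}. Recovering a Gaussian factor by a geometric mean is folklore. In \cite{BK} the term $\mu_0/|x|^2$ comes from an exit time estimate based on intrinsic ultracontractivity. By subadditivity this term changes $H(t,x)$ only by a bounded factor, so that estimate can be omitted.
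\end{remark}

\begin{remark}[Lower bound]
The route through $B_1$ and a travel time of order $t_\rho$ come from \cite{BK}. Bounding a heat kernel below by confining the path to a tube around a segment is an old idea; see van den Berg \cite{vdB}, and \cite{LRS} for an elementary account. The estimate of \cite{MS} serves in \cite{BK} to obtain the inequality of Lemma \ref{lem:run} for all $t>0$. We need that inequality only for $t\leq4t_\rho$, where Brownian scaling suffices, and we handle long times by the spectral theorem in the fixed ball $B_2$. Using one radius for both endpoints removes the two-radius estimate \cite[Lemma 5.2]{BK}, together with the case distinction between $t\leq4t_{\rho_x\wedge\rho_y}$ and $t\geq4t_{\rho_x\wedge\rho_y}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} M. Baraniewicz, \emph{Ground state decay for Schr\"odinger operators with confining potentials}, arXiv:2407.09267.

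\bibitem{BK} M. Baraniewicz and K. Kaleta, \emph{Integral kernels of Schr\"odinger semigroups with nonnegative locally bounded potentials}, Studia Math. 275 (2024), 147--173; arXiv:2302.13886.

\bibitem{vdB} M. van den Berg, \emph{Gaussian bounds for the Dirichlet heat kernel}, J. Funct. Anal. 88 (1990), 267--278.

\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, \emph{Heat kernel estimates for the fractional Laplacian with Dirichlet conditions}, Ann. Probab. 38 (2010), 1901--1923.

\bibitem{BLM} K. Broderix, H. Leschke and P. M\"uller, \emph{Continuous integral kernels for unbounded Schr\"odinger semigroups and their spectral projections}, J. Funct. Anal. 212 (2004), 287--323.

\bibitem{Carmona} R. Carmona, \emph{Pointwise bounds for Schr\"odinger eigenstates}, Comm. Math. Phys. 62 (1978), 97--106.

\bibitem{CW} X. Chen and J. Wang, \emph{Two-sided heat kernel estimates for Schr\"odinger operators with unbounded potentials}, arXiv:2301.06744.

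\bibitem{CZ} K. L. Chung and Z. Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, 1995.

\bibitem{DS} E. B. Davies and B. Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. 59 (1984), 335--395.

\bibitem{LRS} R. Laister, J. C. Robinson and M. Sier\.z\k{e}ga, \emph{Gaussian lower bounds on the Dirichlet heat kernel and non-existence of local solutions for semilinear heat equations of Osgood type}, arXiv:1307.6688.

\bibitem{MS} J. Ma{\l}ecki and G. Serafin, \emph{Dirichlet heat kernel for the Laplacian in a ball}, Potential Anal. 52 (2020), 545--563.

\bibitem{Sikora} A. Sikora, \emph{On-diagonal estimates on Schr\"odinger semigroup kernels and reduced heat kernels}, Comm. Math. Phys. 188 (1997), 233--249.

\bibitem{Simon-book} B. Simon, \emph{Functional Integration and Quantum Physics}, Academic Press, 1979.

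\bibitem{Simon} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. (N.S.) 7 (1982), 447--526.

\bibitem{Wendel} J. G. Wendel, \emph{Hitting spheres with Brownian motion}, Ann. Probab. 8 (1980), 164--169.

\bibitem{Zhang} Q. S. Zhang, \emph{Large time behavior of Schr\"odinger heat kernels and applications}, Comm. Math. Phys. 210 (2000), 371--398.

\end{thebibliography}

\end{document}
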